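# A Photon-Number-Independent Gap for Laughlin Droplets on Every Cavity Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** A twisted optical cavity can confine photons to a Landau level containing only every $s$-th angular momentum, which is a Landau level on a cone. Rydberg-mediated contact interactions have Laughlin states as exact zero modes in this level. We prove that for every $s$ these zero modes are separated from all other states by a gap independent of photon number and angular momentum. This includes $s=3$, the geometry in which Laughlin states of light have been observed. Earlier gap theorems treat homogeneous geometries and weak deformations of them, which excludes a conical tip. We show that an arbitrarily strong deformation of finitely many modes changes the gap by only a finite factor, and that slowly curving surfaces inherit the planar gap with arbitrarily small loss. The only external input specific to the problem is the recently established gap on the plane.

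---

Sommer, Büchler and Simon proposed building quantum Hall matter from Rydberg polaritons in a degenerate cavity [1]. They demonstrated a two-photon Laughlin state numerically. They also wrote down $N$-photon Laughlin states for generalized Landau levels with angular momenta in steps of $s$, and proposed to address these states spectroscopically. The case $s>1$ became the experimental one, because astigmatism spoils the degeneracy at $s=1$. Schine *et al.* realized $s=3$ [2], and Clark *et al.* made two-photon Laughlin states in that level [3]. Going to many photons requires a gap that does not close as $N$ grows. Small systems have been studied numerically on the plane [4] and on cones [5].

Uniform gaps above Laughlin states were proved only recently. The fermionic problem was solved on the sphere and plane [6–8]. Seidel and Tang obtained the bosonic gap on the plane, and also report results for cylinders [9]. The known inhomogeneous results are perturbative. They allow weak one-body potentials [10], or fermionic bands whose orbital norms have a relative spread below one eighth of the planar gap [11]. A cone is outside this range. Its curvature is concentrated at a point, and its orbital norms differ from the planar ones by unbounded factors. Exact zero modes do not settle the matter, since strongly inhomogeneous bands can have Laughlin zero modes with gapless behavior [12].

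Here we prove a uniform gap in every generalized Landau level of Ref. [1]. To our knowledge it is the first Laughlin gap theorem for a singular geometry. We first describe the cavity by a sequence of mode weights. We then state two comparison theorems for such sequences and apply them to the cone. The Appendices contain the proofs of the comparison theorems.

## I. Cavity Polaritons on a Cone

Fix integers $s\ge2$ and $0\le l_0<s$. The degenerate modes are proportional to $z^le^{-|z|^2/2}/\sqrt{l!}$, with $l=l_0+si$ and $i=0,1,\dots$. Let $a_i$ annihilate a dark polariton in mode $i$, and let $n_i=a_i^\dagger a_i$.

For a blockade radius small compared with the waist, the interaction of Ref. [1] is $UH_{s,l_0}$. Here $U$, with $\operatorname{Im}U\le0$, is the energy of two polaritons in the $l=0$ mode. The operator $H_{s,l_0}$ is the sum over pairs of the projector onto zero relative angular momentum, compressed to the degenerate modes.

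We embed this model in a larger family. For positive weights $w=(w_i)_{i\ge0}$, define

$$
g_{ij}=\frac{(w_iw_j)^{-1/2}}{\big[\sum_{k+m=i+j}(w_kw_m)^{-1}\big]^{1/2}},\qquad
B_p=\frac1{\sqrt2}\sum_{i+j=p}g_{ij}a_ia_j,\qquad
H_w=\sum_{p\ge0}B_p^\dagger B_p. \tag{1}
$$

Since $\sum_{i+j=p}g_{ij}^2=1$, the operator $H_w$ is a sum over pairs of a two-body projector $\Pi$. It conserves $N$ and $\sum_i i\,n_i$, and each joint sector is finite dimensional. Let $\gamma(w)$ be the infimum of its nonzero eigenvalues over all sectors. Two-particle states show that $\gamma(w)\le1$.

Rescaling $w_i\to C_1C_2^iw_i$ leaves (1) unchanged. The model therefore depends only on

$$
\kappa_i=\ln\frac{w_{i+1}w_{i-1}}{w_i^2},\qquad i\ge1 .
$$

When $\kappa_i>0$ we write $\rho_i=\kappa_i^{-1/2}$, which measures the circumference of the surface at orbital $i$. A superscript $\circ$ denotes the plane, where $w_i^\circ=i!$, $\kappa_i^\circ=\ln(1+1/i)$ and $i<(\rho_i^\circ)^2<i+1$.

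The cavity has $w_i=(l_0+si)!$. Compressing the planar pair operators gives

$$
H_{s,l_0}=\sum_pv_pB_p^\dagger B_p,\qquad
v_p=2^{-n}\sum_i\binom{n}{l_0+si},\qquad n=2l_0+sp .
$$

The number $v_p$ is the probability that $n$ fair coins show a number of heads congruent to $l_0$ modulo $s$. If $n\ge s-1$, the last $s-1$ coins can produce any residue, so $v_p\ge2^{1-s}$. Otherwise $v_p\ge2^{-n}\ge2^{1-s}$. Hence

$$
2^{1-s}H_w\le H_{s,l_0}\le H_w. \tag{2}
$$

Represent mode $i$ by $u^i/\sqrt{w_i}$, with $u=z^s$. Then $B_p\Psi$ is proportional to the coefficient of $u^p$ in $\Psi(u,u,u_3,\dots)$. The zero modes are thus the symmetric polynomial multiples of $\prod_{i<j}(u_i-u_j)^2$, and the dimension of the kernel in each sector is independent of $w$. In the cavity, the zero mode of least angular momentum is the Laughlin droplet

$$
\Psi_N\propto\prod_kz_k^{l_0}e^{-|z_k|^2/2}\prod_{i<j}(z_i^s-z_j^s)^2,\qquad L_N=l_0N+sN(N-1).
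$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $s\ge2$ and $0\le l_0<s$, the infimum $\gamma_{s,l_0}$ of the nonzero eigenvalues of $H_{s,l_0}$, over all photon numbers and angular momenta, satisfies*

$$
\gamma_{s,l_0}\ge e^{-Cs^4}.
$$

A bound of this kind must decay at least exponentially in $s$. For $l_0=0$, the state $a_0^\dagger a_1^\dagger|0\rangle$ has energy $v_1=2^{1-s}$.

We use the following result without rederiving it.

**Planar gap** (Seidel and Tang [9], Eqs. (23), (24) and (29), with the proof in the archived materials cited there). *The planar Hamiltonian $H^\circ$ satisfies $\gamma^\circ\ge3/250$.*

Only $\gamma^\circ>0$ is needed below.

## II. Reshaping the Tip

Changing even one weight rescales an $N$-particle norm by a factor that can be exponential in $N$. Nevertheless, the gap changes by a bounded factor.

For each $\zeta\ne0$ with $\sum_i|\zeta|^{2i}/w_i<\infty$, let $\varphi_\zeta(i)\propto\zeta^i/\sqrt{w_i}$ be the normalized coherent orbital. We assume that such a $\zeta$ exists, and set

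$$
\mu_i(w)=\inf_\zeta|\varphi_\zeta(i)|^{-2}.
$$

**Theorem 2.** *Let $h$ be any finitely supported real sequence, and let $w_i^\tau=w_ie^{\tau h_i}$. Then*

$$
e^{-7S}\gamma(w)\le\gamma(w^1)\le e^{7S}\gamma(w),\qquad
S=\sup_{0\le\tau\le1}\sum_i\mu_i(w^\tau)|h_i|<\infty .
$$

*If $\kappa_i\ge\kappa_i^\circ$ for all $i$, for both $w$ and $w^1$, then $S\le3\sum_i\sqrt{i+1}\,|h_i|$.*

There is no smallness assumption on $h$. The statement resembles the Holley–Stroock perturbation lemma [13], but here the perturbation $\sum_ih_in_i$ is unbounded.

The proof differentiates $\ln E$ for an eigenvalue $E$. The derivative is essentially the difference between the mode occupations before and after a colliding pair is removed. Both states have bounded interaction energy, however small $E$ is. Bounded interaction energy in turn bounds the occupation of each mode.

## III. Slowly Curving Surfaces

Theorem 2 allows us to replace the tip by a wide, smooth cap. The resulting surface still differs from the plane on infinitely many modes, so a second comparison is needed.

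**Theorem 3.** *For every $\varepsilon\in(0,\gamma^\circ/2]$ there is an integer $R$ such that $\gamma(w)\ge\gamma^\circ-\varepsilon$ whenever*

*(i) $\kappa_i=\kappa_i^\circ$ for $i\le R$;*

*(ii) $\kappa_i^\circ\le\kappa_i\le2i^{-1/6}$ for all $i$;*

*(iii) $|\rho_{i+1}^2-\rho_i^2|\le2$ for all $i$.*

The constant $\gamma^\circ$ is optimal, because (i) makes $H_w$ and $H^\circ$ coincide in all sectors with $\sum_ii\,n_i\le R$.

The proof maps a ring of the surface onto a slightly longer ring of the plane by mode-dependent photon loss. Loss channels were used to transfer gaps in Ref. [11], where the loss is weak in every mode. Our transmission instead falls from one to zero across the ring. Its nearly Gaussian profile preserves the contact constraints up to errors that are summable over all rings. We then apply the planar gap only to colliding pairs near the center of the ring, where the loss is small.

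## IV. Laughlin Droplets

*Proof of Theorem 1.* For $w_i=(l_0+si)!$,

$$
\kappa_i=\sum_{n=1}^s\ln\!\Big(1+\frac1{i-1+(l_0+n)/s}\Big).
$$

Using $1/(y+1)<\ln(1+1/y)<1/y$, we find $s/(i+2)<\kappa_i<s/(i-1)$ for $i\ge2$. Also $s\ln(3/2)\le\kappa_1\le\ln\binom{2s}{s}$. It follows that

$$
\kappa_i^\circ\le\kappa_i\le2s/i\quad(i\ge1),\qquad
|\rho_{i+1}^2-\rho_i^2|\le4/s\le2\quad(i\ge2).
$$

Take $R\ge2$ from Theorem 3 with $\varepsilon=\gamma^\circ/2$, and let $M=\max(R,\lceil s^{1/5}\rceil)$. Define capped weights $\tilde w$ by

$$
\tilde\kappa_i=\kappa_i^\circ\quad(i\le M),\qquad
\tilde\kappa_i=\min(\kappa_M^\circ,\kappa_i)\quad(i>M).
$$

This surface is a planar disk joined to the cone by a cylinder. Conditions (i) and (iii) hold, and $\tilde\kappa_i\ge\kappa_i^\circ$. For $i>M$,

$$
\tilde\kappa_i\le\min(1/M,\,2M^5/i)\le2i^{-1/6},
$$

so (ii) holds as well. Theorem 3 gives $\gamma(\tilde w)\ge\gamma^\circ/2$.

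For $i\ge K=2s(M+1)$ we have $\tilde\kappa_i=\kappa_i$. After rescaling, we may therefore write $\tilde w_i=w_ie^{h_i}$ with

$$
h_i=\sum_{j>i}(j-i)(\tilde\kappa_j-\kappa_j).
$$

This vanishes for $i\ge K$. Since $0\le\tilde\kappa_j\le\kappa_j\le2s/j$, it satisfies $|h_i|\le2sK$. Theorem 2 applies with $S\le6sK^{5/2}$, and (2) yields

$$
\gamma_{s,l_0}\ge2^{-s}\gamma^\circ\exp(-42\,sK^{5/2}).
$$

Finally, $K$ is at most an absolute constant times $s^{6/5}$. ∎

Write $H=H_{s,l_0}$ and $\gamma=\gamma_{s,l_0}$. The following consequences hold for every $N$.

*Spectroscopic selection.* Drive the mode $l=l_0+s(N-1)$ weakly and on resonance, as proposed in Ref. [1]. Let $\Gamma$ be the polariton loss rate, with $\hbar=1$. To leading order in the drive, the $N$-polariton amplitude is

$$
\psi_N\propto(UH-iN\Gamma/2)^{-1}\phi,\qquad\phi=a_{N-1}^\dagger\psi_{N-1}.
$$

It lies in the sector $L_N$, whose only zero mode is $\Psi_N$. Let $\mathcal R(\psi)$ be the weight of $\psi$ orthogonal to $\Psi_N$, divided by its weight along $\Psi_N$. Since $|UE-iN\Gamma/2|\ge|U|E$,

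$$
\mathcal R(\psi_N)\le\Big(\frac{N\Gamma}{2|U|\gamma}\Big)^2\mathcal R(\phi).
$$

The $N$-photon Laughlin resonance is therefore resolved once $|U|\gamma\gg N\Gamma$.

*Incompressibility and fidelity.* Every normalized $N$-photon state with $L<L_N$ has $\langle H\rangle\ge\gamma$. Every such state with $L=L_N$ has Laughlin infidelity at most $\langle H\rangle/\gamma$. The quantity $\langle H\rangle$ is proportional to the integrated probability of finding two photons at the same point.

*Unequal couplings.* Suppose that finitely many modes have their Rydberg amplitudes multiplied by arbitrary factors $\beta_i>0$. This replaces $w_i$ by $w_i/\beta_i^2$ and changes the $v_p$ by factors bounded above and below. By Theorem 2, the gap stays open.

In conclusion, the Laughlin droplets of every generalized Landau level are protected by a gap that survives at arbitrarily large photon number. Our constant is not optimized and gives no useful numerical value at $s=3$. The dependence on $s$ remains open between $e^{-Cs^4}$ and, for $l_0=0$, $2^{1-s}$. The result concerns the contact limit of the dark-polariton model, and it does not bound $\mathcal R(\phi)$ or the preparation time.

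## Appendix A: Pair Extraction and Occupation Bounds

In the Appendices, $H=H_w$. Let $\mathcal F$ be the bosonic Fock space, and let $\mathcal K$ be the space of sequences $\Phi=(\Phi_p)_{p\ge0}$ in $\mathcal F$. Operators on $\mathcal F$ act on $\mathcal K$ componentwise. Define

$$
(B\Psi)_p=B_p\Psi,\qquad
(D\Phi)_k=\sum_mg_{mk}\,a_m^\dagger\Phi_{m+k},\qquad
A=H+2D^\dagger D-1 .
$$

Thus $H=B^\dagger B$ on $\mathcal F$. If the index $p$ is counted as two particles with total mode index $p$, then $B$ and $A$ preserve the finite-dimensional sectors. No domain questions arise.

The next two lemmas extend identities known for homogeneous geometries to arbitrary weights. See Eq. (25) of Ref. [7] and Eqs. (23) and (27) of Ref. [9].

**Lemma 1.** *$AB=BH$. Hence $\operatorname{ran}B$ is invariant under $A$, and $A\ge\gamma(w)$ on it. If $H\Psi=E\Psi$ and $\Phi=B\Psi$, then $\|\Phi\|^2=E\|\Psi\|^2$ and*

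$$
\langle\Phi,H\Phi\rangle+2\|D\Phi\|^2=(1+E)\|\Phi\|^2. \tag{A1}
$$

*Proof.* Normal ordering gives

$$
B_pB_q^\dagger=B_q^\dagger B_p+\delta_{pq}+2X_{pq},\qquad
(D^\dagger D)_{pq}=\delta_{pq}+X_{pq},
$$

where $X_{pq}=\sum_kg_{p-k,k}\,g_{q-k,k}\,a_{q-k}^\dagger a_{p-k}$. Apply the first identity to $B_q\Psi$ and sum over $q$. The $B_p$ commute, so $\sum_qB_q^\dagger B_pB_q\Psi=HB_p\Psi$. This proves $BH=AB$, and the other statements follow. ∎

**Lemma 2.** *Let $n_\varphi$ count the particles in a coherent orbital $\varphi$. Then*

$$
n_\varphi\le1+H,\qquad n_i\le\mu_i(1+H),\qquad n_i^2\le\mu_i^2(1+3H).
$$

*If $\kappa_j\ge\kappa_j^\circ$ for all $j$, then $\mu_i\le3\sqrt{i+1}$.*

*Proof.* The state $\varphi\otimes\varphi$ lies in the range of $\Pi$, so $\binom{n_\varphi}2\le H$. For integers $n\ge0$ we have $n\le1+\binom n2$ and $n^2\le1+3\binom n2$.

Averaging $n_\varphi$ over the phase of $\zeta$ gives $\bar n=\sum_j|\varphi(j)|^2n_j$. Hence $\bar n\le1+H$, and operator convexity of the square gives $\bar n^2\le1+3H$. The operator $|\varphi(i)|^2n_i$ commutes with $\bar n$ and lies between $0$ and $\bar n$. This proves the bounds on $n_i$ and $n_i^2$.

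For the last claim, take $\zeta^2=w_{x+1}/w_x$. We call the resulting $\varphi$ the orbital centered at $x$. It satisfies $\varphi(k)^2=\varphi(x)^2e^{-F_x(k)}$, where

$$
F_x(k)=\sum_{\min(x,k)<j\le\max(x,k)}|k-j|\,\kappa_j. \tag{A2}
$$

So $\mu_x\le\sum_ke^{-F_x(k)}$. This sum is at most its planar value, which is $e^{x+1}x!/(x+1)^x\le e\sqrt{x+1}$. ∎

## Appendix B: Deformation of Finitely Many Weights

*Proof of Theorem 2.* Put $G=\sum_ih_in_i$ and $\bar h_p=\sum_{i+j=p}g_{ij}^2(h_i+h_j)$. Differentiating (1) gives $\partial_\tau\ln g_{ij}=(\bar h_{i+j}-h_i-h_j)/2$, and therefore

$$
\partial_\tau B_p=\tfrac12\big(GB_p-B_pG+\bar h_pB_p\big).
$$

In each sector the eigenvalues and normalized eigenvectors can be chosen analytic in $\tau$ [14]. Consider a branch with $E>0$, and let $\Phi=B\Psi/\sqrt E$. The Hellmann–Feynman formula and $B^\dagger B\Psi=E\Psi$ give

$$
\partial_\tau\ln E=\langle\Phi,(G+\bar h)\Phi\rangle-\langle\Psi,G\Psi\rangle .
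$$

By Lemma 2, $\pm G\le S(1+H)$. Also $|\bar h_p|\le2S$, because $\mu_i\ge1$. By (A1), $\langle\Phi,H\Phi\rangle\le1+E$. Thus, for $0<E\le1$,

$$
|\partial_\tau\ln E|\le S(2+E)+2S+S(1+E)\le7S .
$$

A branch starting in $(0,e^{-7S}\gamma(w^1))$ would stay in $(0,1)$ and end in $(0,\gamma(w^1))$, which is impossible. Reversing the path gives the other inequality.

One fixed $\zeta$ bounds the finitely many relevant $\mu_i(w^\tau)$ uniformly in $\tau$, so $S<\infty$. The last claim follows from Lemma 2, since $\kappa_i$ is affine in $\tau$. ∎

## Appendix C: Locality

In this Appendix we assume $\kappa_i\ge\kappa_i^\circ$, $\rho_i\ge1$ and (iii). These conditions hold for the plane, and for the weights of Theorem 3 once $R\ge64$. Set $\rho_0=\rho_1$, and define a radial coordinate and a norm by

$$
y_i=\sum_{j=1}^i\rho_j^{-1},\qquad\|\Phi\|_+^2=\langle\Phi,(2+H)\Phi\rangle .
$$

A function $f$ of the mode index acts on $\Phi_p$ as $f(\lfloor p/2\rfloor)$, and on $(D\Phi)_k$ as $f(k)$. We call $f$ $\lambda$-Lipschitz if $|f(i)-f(j)|\le\lambda|y_i-y_j|$. The letters $C$ and $c$ denote positive absolute constants.

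**Lemma 3.**

*(a) $g_{ij}^2\le C\exp(-|y_i-y_{\lfloor p/2\rfloor}|)$ for $p=i+j$.*

*(b) $\|D\Phi\|\le C\|\Phi\|_+$.*

*(c) If $f$ is $\lambda$-Lipschitz, with scalar or $\ell^2$ values, then $\|(Df-fD)\Phi\|\le C\lambda\|\Phi\|_+$.*

*Proof.* Condition (iii) gives

$$
|\rho_j-\rho_k|\le\frac{2|j-k|}{\rho_j+\rho_k},\qquad|\rho_j-\rho_k|\le2|y_j-y_k| .
$$

Together with $\rho_j\ge1$, this makes $\rho_j$ comparable to $\rho_k$ whenever $|j-k|\le C\rho_k$. The block $J_n=\{k:n\le y_k<n+1\}$ is nonempty. It has at most $C\rho_x$ elements, for any $x\in J_n$.

Fix $x\in J_n$, and let $\varphi$ be the orbital centered at $x$. By (A2), $F_x(k)\le C$ when $|k-x|$ is at most a fixed multiple of $\rho_x$. For every $k$ we also have

$$
F_x(k)\ge|y_k-y_x|-C .
$$

Indeed, each term of (A2) with $|k-j|\ge\rho_j$ is at least $1/\rho_j$. The remaining $j$ satisfy $|k-j|\le3\rho_k$ and $\rho_j\ge\rho_k/3$, so they contribute at most $C$ to $\sum_j1/\rho_j$.

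These two bounds on $F_x$ show that $\varphi(x)^2$ is comparable to $1/\rho_x$. Hence

$$
\varphi(k)^2\le C\rho_x^{-1}e^{-|y_k-y_x|},\qquad
\sigma_p:=\sum_{i+j=p}\varphi(i)^2\varphi(j)^2\ge c\rho_x^{-1}\quad\text{if }\lfloor p/2\rfloor\in J_n. \tag{C1}
$$

For the second bound, $\rho_i^2\le i+2$ ensures that at least $c\rho_x$ terms have both indices within $C\rho_x$ of $x$. Since $g_{ij}=\varphi(i)\varphi(j)/\sqrt{\sigma_{i+j}}$, part (a) follows.

Now let $\Phi$ be supported on $\lfloor p/2\rfloor\in J_n$, and put

$$
\Phi(\theta)=\sum_p\sigma_p^{-1/2}e^{ip\theta}\Phi_p,\qquad
a^\dagger(\theta)=\sum_m\varphi(m)e^{-im\theta}a_m^\dagger .
$$

For $k\ge0$, the $k$-th Fourier coefficient of $a^\dagger(\theta)\Phi(\theta)$ is $(D\Phi)_k/\varphi(k)$. Lemma 2 gives $a(\theta)a^\dagger(\theta)\le2+H$. By Bessel's inequality,

$$
\sum_k\frac{\|(D\Phi)_k\|^2}{\varphi(k)^2}\le\sum_p\frac{\langle\Phi_p,(2+H)\Phi_p\rangle}{\sigma_p}.
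$$

With (C1), the block of $D$ from $J_n$ to $J_{n'}$ therefore has norm at most $Ce^{-|n-n'|/2}$, as a map from $\|\cdot\|_+$ to $\|\cdot\|$.

On that block, write $f$ on each side as its value at one point of the block plus a remainder of size at most $\lambda$. The corresponding block of $Df-fD$ then has norm at most $C\lambda(|n-n'|+3)e^{-|n-n'|/2}$. The blocks are orthogonal in both norms, so Young's inequality proves (b) and (c). ∎

The next lemma localizes the planar gap. It uses the Davis–Kahan argument [15].

**Lemma 4.** *On the plane, let $0\le f\le1$ be $\lambda$-Lipschitz, and let $0<\varepsilon\le\gamma^\circ/2$. For every $\Theta\in\mathcal K$,*

$$
\langle f\Theta,A^\circ f\Theta\rangle\ge\big(\gamma^\circ-\tfrac\varepsilon2\big)\|f\Theta\|^2
-C\varepsilon^{-2}\lambda^2\|\Theta\|^2-4\operatorname{dist}(\Theta,\operatorname{ran}B^\circ)^2 .
$$

*The same holds after tensoring with an auxiliary Hilbert space.*

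*Proof.* We drop the superscript on operators. With $Y=Df-fD$, we have $[A,f]=2(D^\dagger Y-Y^\dagger D)$. Let $T=(A+2)^{-1}$. Since $A+2=1+H+2D^\dagger D$, Lemma 3(c) gives $\|[T,f]\|\le C\lambda$.

Let $P$ be the spectral projector of $A$ onto $(-\infty,\gamma^\circ-\varepsilon/2]$, and let $P_B$ project onto the closure of $\operatorname{ran}B$. Both commute with $T$. On $\operatorname{ran}P$ we have $T\ge(\gamma^\circ+2-\varepsilon/2)^{-1}$. On $\operatorname{ran}P_B$, Lemma 1 gives $0\le T\le(\gamma^\circ+2)^{-1}$. These two bounds differ by at least $\varepsilon/18$.

The operator $Z=PfP_B$ satisfies $TZ-ZT=P[T,f]P_B$. Hence $\|Z\|\le C\lambda/\varepsilon$, and

$$
\|Pf\Theta\|\le C\lambda\varepsilon^{-1}\|\Theta\|+\operatorname{dist}(\Theta,\operatorname{ran}B).
$$

Finally, $A\ge-1$ and $\gamma^\circ\le1$ imply $A\ge\gamma^\circ-\varepsilon/2-2P$. ∎

## Appendix D: Transfer of the Planar Gap

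We now prove Theorem 3. We first fix a large length $\ell$, and then take $R$ large. The symbol $o(1)$ denotes a quantity that vanishes as $R\to\infty$ at fixed $\ell$ and $\varepsilon$. It is uniform in $w$, in the sector, and in the ring considered.

### 1. Reduction to one energy

It suffices to show that $E=\gamma^\circ-\varepsilon$ is not an eigenvalue for any $w$ obeying (i)–(iii). To see this, interpolate $\rho_i^2$ linearly between the plane and $w$, which preserves (i)–(iii). In each sector the kernel has constant dimension, so the least positive eigenvalue is continuous along the path. It starts above $E$ and cannot cross it.

Suppose then that $H\Psi=E\Psi$ in some sector, and normalize $\Phi=B\Psi$ to one. By (A1),

$$
\|\Phi\|_+\le2,\qquad\|D\Phi\|\le1,\qquad\langle\Psi,(2+H)\Psi\rangle\le C/\gamma^\circ .
$$

### 2. Partition into rings

We use a standard IMS partition [16]. Let $y_*=y_{\lfloor R/3\rfloor}$. For $\alpha\ge1$, put

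$$
\chi_\alpha(i)=\cos\frac{\pi(y_i-y_*-\alpha\ell)}{2\ell}\quad\text{if }|y_i-y_*-\alpha\ell|\le\ell,
$$

and $\chi_\alpha(i)=0$ otherwise. Define $\chi_0\ge0$ by $\sum_{\alpha\ge0}\chi_\alpha^2=1$. The vector $(\chi_\alpha)_\alpha$ is $C/\ell$-Lipschitz, and it commutes with $H$ on $\mathcal K$. Lemma 3(c) therefore gives

$$
\sum_\alpha\langle\chi_\alpha\Phi,A\chi_\alpha\Phi\rangle\le E+C/\ell. \tag{D1}
$$

### 3. Mapping one ring to the plane

Fix $\alpha\ge1$, and let $x=x_\alpha$ be the first index with $y_x\ge y_*+\alpha\ell$. Write $\rho=\rho_x$, $\chi=\chi_\alpha$ and $\xi(v)=(v-x)/\rho$. Set

$$
\eta=\ell^{-4},\qquad b=\lceil(1+\eta)\rho^2\rceil-x,\qquad\mathcal W=\{i:|i-x|\le\rho^{5/4}\}.
$$

We have $x\ge R/4$ and $x^{1/6}/2\le\rho^2\le x+1$. For large $R$, both $i$ and $i+b$ are thus positive on $\mathcal W$. By (iii), on $\mathcal W$,

$$
\rho^2\kappa_i=1+o(1),\qquad\rho^2\kappa_{i+b}^\circ=(1+\eta)^{-1}+o(1).
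$$

Define transmission amplitudes $t_i>0$ on $\mathcal W$ by $t_i^2=C_1C_2^i\,(i+b)!/w_i$, with the constants fixed by $t_x=t_{x+1}=1$. Set $t_i=0$ elsewhere. The second difference of $\ln t_i^2$ is $\kappa_{i+b}^\circ-\kappa_i$, which lies in $[-\eta/\rho^2,-\eta/(2\rho^2)]$. Hence, on $\mathcal W$,

$$
0\le1-t_i^2\le\eta\,(1+\xi(i)^2),\qquad t_i^2\le2e^{-\eta\xi(i)^2/8}. \tag{D2}
$$

By (1), for $|p/2-x|\le\rho^{5/4}/2$ there is a number $d_p>0$ such that

$$
g_{i+b,j+b}^\circ\,t_it_j=d_p\,g_{ij}\qquad(i,j\in\mathcal W,\ i+j=p). \tag{D3}
$$

Set $d_p=0$ for all other $p$.

Square (D3) and sum over $i$. By Lemma 3(a), the sum of $g_{ij}^2$ over $i,j\in\mathcal W$ is $1-o(1)$. The numbers $(g_{i+b,j+b}^\circ)^2$ form a symmetric binomial distribution with variance at most $\rho^2$. Using (D2), we obtain

$$
d_p^2\le1+o(1),\qquad d_p^2\le5e^{-\eta\xi(p/2)^2/4},\qquad
|d_p^2-1|\le C\ell^{-2}\ \text{ if }|\xi(p/2)|\le2\ell. \tag{D4}
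$$

Let $V:\mathcal F\to\mathcal F\otimes\mathcal F_{\rm env}$ be the second quantization of the isometry

$$
|i\rangle\mapsto t_i|i+b\rangle\oplus\sqrt{1-t_i^2}\,|i\rangle_{\rm env}.
$$

Planar operators act on the first factor. Then $a_{i+b}V=t_iVa_i$ for $i\in\mathcal W$, and all other annihilators of that factor vanish on $\operatorname{ran}V$. Consequently

$$
B_{p+2b}^\circ V=V(d_pB_p+Q_p),\qquad Q_p=\frac1{\sqrt2}\sum_{i+j=p}r_{ij}a_ia_j,
$$

where $r_{ij}$ is the left side of (D3) minus its right side, now taken for all $i,j$.

The remainder $r_{ij}$ vanishes unless $i+j\le4x$. It can be nonzero in only two cases:

- If $d_p\ne0$, one index lies outside $\mathcal W$, and Lemma 3(a) applies.
- If $d_p=0$, then $|\xi(p/2)|>\rho^{1/4}/2$, and (D2) applies.

In both cases $|r_{ij}|\le Ce^{-c\rho^{1/4}}$ for large $R$. This is smaller than any fixed power of $1/x$.

Lemma 2 gives $\|a_ia_j\psi\|^2\le Cx\langle\psi,(2+H)\psi\rangle$ for $i,j\le4x$. There are only polynomially many terms, so for large $R$ and every $\psi$,

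$$
\sum_p\|Q_p\psi\|^2\le x^{-10}\langle\psi,(2+H)\psi\rangle. \tag{D5}
$$

Define a planar vector $\Theta$ by $\Theta_{p+2b}=d_pV\Phi_p$, with all other components zero. Comparing it with $B^\circ V\Psi$ gives

$$
\|\Theta\|^2=\sum_pd_p^2\|\Phi_p\|^2,\qquad
\operatorname{dist}(\Theta,\operatorname{ran}B^\circ\otimes\mathcal F_{\rm env})^2\le Cx^{-10}/\gamma^\circ. \tag{D6}
$$

### 4. Comparing energies

Let $f(i+b)=\chi(i)$ on $\mathcal W$, and $f=0$ elsewhere. This function is $C/\ell$-Lipschitz on the plane. Up to the index shift $p\to p+2b$, we have $f\Theta=V\Xi$, where $\Xi=d\chi\Phi$. The vector $\Xi$ is supported on $|\xi(p/2)|\le\ell+o(1)$.

By (D4) and (D5),

$$
\big|\|f\Theta\|^2-\|\chi\Phi\|^2\big|\le C\ell^{-2}\|\chi\Phi\|^2,\qquad
\langle f\Theta,H^\circ f\Theta\rangle\le\langle\chi\Phi,H\chi\Phi\rangle+C\ell^{-2}\|\chi\Phi\|_+^2. \tag{D7}
$$

It remains to estimate the components $(D^\circ f\Theta)_{k+b}$.

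The indices with $|\xi(k)|>2\ell$ lie at planar distance at least $\ell/2$ from the support of $f\Theta$. Apply Lemma 3(c) on the plane to a $C/\ell$-Lipschitz function that vanishes on that support and equals one on those indices. With (D7), this bounds their total squared norm by $C\ell^{-2}\|\chi\Phi\|_+^2$.

If $|\xi(k)|\le2\ell$, only indices $m$ with $|\xi(m)|\le5\ell$ contribute, so (D3) holds exactly. For real $q_m$ and any vectors $\psi_m$,

$$
\Big\|\sum_mq_ma_m^\dagger\psi_m\Big\|^2=\sum_mq_m^2\|\psi_m\|^2+\sum_{m,m'}q_mq_{m'}\langle a_{m'}\psi_m,a_m\psi_{m'}\rangle .
$$

Apply this identity in both geometries. Using $a_{m+b}V=t_mVa_m$ and (D3), we obtain

$$
\|(D^\circ f\Theta)_{k+b}\|^2=t_k^{-2}\|(D\,d\,\Xi)_k\|^2+\sum_m(1-t_m^2)(g_{m+b,k+b}^\circ)^2\|\Xi_{m+k}\|^2 .
$$

By (D2), both $t_k^{-2}-1$ and $1-t_m^2$ are at most $C\ell^{-2}$ here. By (D4) and Lemma 3(b),

$$
\|D\,d\,\Xi-D\chi\Phi\|=\|D(d^2-1)\chi\Phi\|\le C\ell^{-2}\|\chi\Phi\|_+ .
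$$

Summing over $k$ and adding (D7) gives

$$
\langle f\Theta,A^\circ f\Theta\rangle\le\langle\chi\Phi,A\chi\Phi\rangle+C\ell^{-2}\|\chi\Phi\|_+^2 .
$$

We combine this with Lemma 4 and (D6), and restore the ring index:

$$
\big(\gamma^\circ-\tfrac\varepsilon2\big)\|\chi_\alpha\Phi\|^2
\le\langle\chi_\alpha\Phi,A\chi_\alpha\Phi\rangle
+\frac{C}{\ell^2}\|\chi_\alpha\Phi\|_+^2
+\frac{C}{\varepsilon^2\ell^2}\sum_pd_{\alpha,p}^2\|\Phi_p\|^2
+\frac{C}{\gamma^\circ x_\alpha^{10}}. \tag{D8}
$$

### 5. The central disk and the sum

For $\alpha=0$, rescale $w$ so that $w_i=i!$ for $i\le R+1$. Take $b=0$ and $t_i^2=i!/w_i$ for all $i$. Condition (ii) gives $t_i\le1$.

Equation (D3) now holds for all indices, so $Q_p=0$. Moreover $d_p\le1$, with equality for $p\le R$. For large $R$, the vector $\chi_0\Phi$ is supported on $p\le R$. There the two geometries coincide and $t=1$. Hence

$$
\|f\Theta\|=\|\chi_0\Phi\|,\qquad
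\|D^\circ f\Theta\|=\|D\chi_0\Phi\|,\qquad
\langle f\Theta,H^\circ f\Theta\rangle\le\langle\chi_0\Phi,H\chi_0\Phi\rangle .
$$

So (D8) also holds for $\alpha=0$, without its last term.

The ring centers are spaced by $\ell+o(1)$ in $y$. By (D4), $d_{\alpha,p}^2$ decays as a Gaussian of width $C\eta^{-1/2}=C\ell^2$ in that coordinate. Thus $\sum_\alpha d_{\alpha,p}^2\le C\ell$ for every $p$. The $x_\alpha$ are distinct integers no smaller than $R/4$, so $\sum_{\alpha\ge1}x_\alpha^{-10}=o(1)$.

Summing (D8) over $\alpha$ and using (D1), we find

$$
\gamma^\circ-\frac\varepsilon2\le E+\frac{C}{\varepsilon^2\ell}+o(1).
$$

For $\ell$ large, and then $R$ large, this contradicts $E=\gamma^\circ-\varepsilon$. Theorem 3 follows. ∎

## References

[1] A. Sommer, H. P. Büchler, and J. Simon, *Quantum crystals and Laughlin droplets of cavity Rydberg polaritons*, arXiv:1506.00341 (2015).

[2] N. Schine, A. Ryou, A. Gromov, A. Sommer, and J. Simon, Nature **534**, 671 (2016).

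[3] L. W. Clark, N. Schine, C. Baum, N. Jia, and J. Simon, Nature **582**, 41 (2020).

[4] S. Dutta and E. J. Mueller, Phys. Rev. A **97**, 033825 (2018).

[5] Y.-H. Wu, H.-H. Tu, and G. J. Sreejith, *Fractional quantum Hall states of bosons on cones*, arXiv:1609.07123 (2016).

[6] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint, github.com/openai/math (2026).

[7] M. G. Scheer and E. Khalaf, *A hierarchy of exact lower bounds on the Laughlin spectral gap*, arXiv:2610.18854 (2026).

[8] Q. Gao, *Improving the lower bound on the Laughlin gap: An SDP search*, arXiv:2610.12700 (2026).

[9] A. Seidel and X. Tang, *A spectator-oscillator proof of a spectral gap for the bosonic Moore–Read parent Hamiltonian*, arXiv:2612.41373 (2026), Secs. I D and I F.

[10] OpenAI, *Uniform stability of the spherical Laughlin gap*, preprint, github.com/openai/math (2026).

[11] Y. Liu and Z. Zhu, *Bounding the Laughlin gap from quantum geometry and two-particle energies*, arXiv:2611.17871 (2026).

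[12] S. Moitra and I. Sodemann Villadiego, Phys. Rev. B **113**, L161102 (2026).

[13] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.

[15] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[16] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
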